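\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\itparagraph}[1]{\smallskip\noindent\textit{#1}}
\newcommand{\bfparagraph}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\ch}{\mathtt{ch}}
\newcommand{\subTree}{\mathtt{SubT}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\convGraph}{\mathcal{C}}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof that Budget Descent Clears the Org Chart Market}
\author{Claude}
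\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the market of Deng, Fikioris, Onyeze, Paes Leme, Sivan and Tiuca, in which
resources pass down an organizational tree, credits pass up, and some resources can be
converted into others. Their main result is that the Budget Descent Algorithm converges
to an equilibrium, whose allocation is unique. We give a short, self-contained proof.
The prices of each round are explicit marginal values, one cut inequality shows that
they fall with the budgets, and the equilibrium is a limit point of the rounds. The proof
needs no lattice programming, maximum theorem, duality or preprocessing. It also shows
that the allocation error after $T$ rounds is $O(1/T)$. The earlier bound lost a
logarithmic factor and required perturbing the demands.
\end{abstract}

\section{Introduction}

An organization that owns scarce equipment rarely holds all of it in one place. Some
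machines belong to everyone, some to one division, and some to one team. Some machines can
also stand in for others, as when a chip in a given region serves a job that could run
anywhere. Deng et al.~\cite{DFO} model this as a market on a tree. Each agent posts its own
prices, converts resources along a given graph, and hands all the credits it collects to its
parent in exchange for further supply.

\itparagraph{Budget descent.}
If all participants spend fixed budgets, the market can be cleared one agent at a time,
starting at the root. In general, spending depends on prices. The Budget Descent Algorithm
of~\cite{DFO} starts with the largest budgets anyone might spend, clears the market for them,
and resets each budget to what its owner would really spend at the resulting prices. The
main theorem of~\cite{DFO} says that repeating this step leads to an equilibrium.

\itparagraph{Where is the difficulty?}
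The original proof studies the map from budgets to prices, which is defined by a chain of
convex programs and their KKT conditions. Monotonicity of this map takes three applications of
Topkis's theorem at each non-root agent. Continuity takes Berge's theorem at each agent.
Further arguments contract conversion cycles, delete oversupplied parts of the market,
eliminate undetermined prices, and show that no price tends to zero during the run.
We replace the monotonicity proof by one inequality, and we do not need the other steps.

\subsection{Contributions}

\bfparagraph{Existence, convergence and uniqueness.}
We prove that the prices of the algorithm converge to those of a feasible solution
(Theorem~\ref{thm:main}) and that all feasible solutions have the same allocation
(Theorem~\ref{thm:unique}). These are Theorems~4.9 and~4.15 of~\cite{DFO}, for the same
class of demands. We cover every instance on which the algorithm is defined, so cycles,
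unused resources and zero equilibrium prices are all allowed. Nothing beyond elementary
calculus and compactness is assumed.

\bfparagraph{A better rate.}
A telescoping sum bounds the error after $T$ rounds by $K/(T+1)$
(Theorem~\ref{thm:rate}). Here $K$ is one of the two terms in the constant
of~\cite[Theorem~4.10]{DFO}, which uses about $\frac1\e\log\frac1\e$ rounds on perturbed
demands. Our bound is tight up to a factor of $4$. The same sum also yields the perturbed
bound itself (Corollary~\ref{cor:perturbed}).

\subsection{Related Work}

The closest work is~\cite{DFO}, which contains the only earlier proof that we know. It
builds on the deployed system of Sivan et al.~\cite{Sivan}. Besides the model and the
algorithm, we keep four ideas from~\cite{DFO}: expressing flows through subtree payments,
clearing the tree from the root down, deducing descent from price monotonicity, and
deducing uniqueness from domination together with a count of the supply. We prove
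everything that we use.

The local problem in Lemma~\ref{lem:exist} is a program of Eisenberg--Gale type~\cite{EG};
see Jain and Vazirani~\cite{JV} for such programs on networks. Comparing two equilibria on
the set of goods that are dearer in one of them is a classical device for gross
substitutes. Galichon, Samuelson and Vernet~\cite{GSV} prove general comparison theorems in
this spirit, including one for equilibrium flows. In our setting a larger budget raises both
an agent's demand and its imports, and Lemma~\ref{lem:compare} has to weigh one against the
other.

Iterated budget adjustments also appear for other variants of Fisher markets, in Bei et
al.~\cite{BGHM} and Jalota et al.~\cite{JPQY}. Telescoping a monotone error is standard in
the analysis of descent methods.

\section{Model of the Market}

\bfparagraph{Instances.}
The agents $[n]$ form a rooted tree. Agent $i$ has parent $\pi(i)$, children $\ch(i)$ and
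subtree $\subTree(i)$, which includes $i$. The resources $[m]$ form a directed conversion graph
$\convGraph$. We write $r\reach w$ if $\convGraph$ has a path from $r$ to $w$, possibly of length zero.
The \emph{product graph} has vertex set $V=[n]\times[m]$, tree arcs $(\pi(i),r)\to(i,r)$, and
conversion arcs $(i,r)\to(i,w)$ for $(r,w)\in\convGraph$. A set of pairs is \emph{absorbing} if no
arc leaves it. For $v=(i,r)$ we use $y_v$ and $y_i^r$ interchangeably. We write $y(U)$ for
the sum of $y$ over $U$, and $\preceq$ for the coordinatewise order.

Each pair $v$ has a supply $s_v\ge0$ and a demand function $D_v:(0,\infty)\to[0,\infty)$.

\begin{assumption}\label{as:demand}
Each $D_v$ is non-increasing, and each $E_v(p)=pD_v(p)$ is non-decreasing with a finite
supremum $\overline E_v$.
\end{assumption}

Put $D_v(0)=\lim_{p\downarrow0}D_v(p)\in[0,\infty]$ and $E_v(0)=0$. For $0<p<p'$ we have
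$(p/p')D_v(p)\le D_v(p')\le D_v(p)$. So $D_v$ is continuous as a map $[0,\infty)\to[0,\infty]$,
and it is either identically zero or everywhere positive. In the second case we call $v$ a
\emph{buyer}. Let $A$ be the set of buyers.

\subsection{Solution Concept}

An \emph{outcome} consists of nonnegative real consumptions $x_i^r$, imports $f_i^r$ from the
parent (zero at the root), prices $p_i^r$ and conversions $c_i^{(r,w)}$, subject to three
axioms. Define
\[
 h_i^r=x_i^r+\sum_{j\in\ch(i)}f_j^r,
 \qquad
 a_i^r=s_i^r+\sum_{k:(k,r)\in\convGraph}c_i^{(k,r)}-\sum_{w:(r,w)\in\convGraph}c_i^{(r,w)}.
\]
Thus $h_i^r$ is what agent $i$ hands out, and $a_i^r$ is its own supply after conversions,
which may be negative. The axioms on flow, money and conversions are
\begin{align}
 h_i^r&=f_i^r+a_i^r, \tag{F}\label{F}\\
 p_i^r\,h_i^r&=p_{\pi(i)}^r\,f_i^r \quad\text{if $i$ is not the root}, \tag{M}\label{M}\\
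 p_i^r&\ge p_i^w \quad\text{for $(r,w)\in\convGraph$, with equality if $c_i^{(r,w)}>0$.}
 \tag{C}\label{C}
\end{align}
The \emph{payments} of an outcome are the numbers $p_vx_v$. An outcome is a \emph{feasible
solution} if, for all $v$,
\begin{equation}
 x_v\ge D_v(p_v),\quad\text{with equality if $p_v>0$.} \tag{D}\label{D}
\end{equation}
Its \emph{allocation} is the vector $(D_v(p_v))_v$. This is the definition of~\cite{DFO},
with discarded free goods counted in $x$. Indeed, eliminating $x$ by \eqref{F} turns
\eqref{D} into their flow condition, and \eqref{D} gives $p_vx_v=E_v(p_v)$ in \eqref{M}.

The following condition is implicit in~\cite{DFO}.

\begin{assumption}\label{as:supply}
For every buyer $(i,r)$ there is a resource $k\reach r$ with $s_{\rt}^k>0$.
\end{assumption}

It costs no generality, because it holds exactly when the algorithm is defined
(Remark~\ref{rem:scope} and Lemma~\ref{lem:exist}). Some such condition is needed for
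existence, as the single pair with $s=0$ and $D(p)=1/p$ shows. Both assumptions are in force in
Sections~\ref{sec:harmonic} and~\ref{sec:general}.

\subsection{Technical Overview}

\bfparagraph{Convert only your own supply.}
For fixed budgets, we let each agent distribute its own supply as well as it can and leave
its imports unconverted. This already clears the market, and it gives $a\succeq0$ by
construction. That sign is what makes the cut argument for price monotonicity work.

\bfparagraph{Take limits of outcomes.}
The axioms \eqref{F}, \eqref{M} and \eqref{C} involve no division and define a closed set.
We therefore pass to the limit in whole outcomes. It then does not matter whether prices
depend continuously on budgets, or whether they stay away from zero.

\subsection{Accounting for Goods and Money}

Fix an outcome and view $(f,c)$ as a flow on the product graph. Summing \eqref{F} over
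$U\subseteq V$ gives
\begin{equation}\label{eq:goods}
 x(U)=s(U)+(\text{flow entering }U)-(\text{flow leaving }U).
\end{equation}
By \eqref{M}, $p_i^rh_i^r=p_i^rx_i^r+\sum_{j\in\ch(i)}p_j^rh_j^r$. Induction from the leaves gives
\begin{equation}\label{eq:money}
 p_i^rh_i^r=\beta_i^r,\qquad\text{where }\ \beta_i^r=\sum_{j\in\subTree(i)}p_j^rx_j^r .
\end{equation}
Write $q_i^r=p_{\pi(i)}^r$, and put $q_i^r=\infty$ at the root. If $\beta_v>0$, then $p_v$ and
$q_v$ are positive by \eqref{eq:money} and \eqref{M}, and \eqref{F} reads
\begin{equation}\label{eq:local}
 a_v=\beta_v\Bigl(\frac1{p_v}-\frac1{q_v}\Bigr).
\end{equation}

\begin{remark}[Scope]\label{rem:scope}
Suppose that $(i,r)$ pays a positive amount in some outcome. Then $h_{\rt}^r>0$ by
\eqref{eq:money}. No arc of $\convGraph$ enters $\{k:k\reach r\}$, so summing \eqref{F} over this set at
the root gives $\sum_{k\reach r}s_{\rt}^k\ge h_{\rt}^r>0$. Hence, without
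Assumption~\ref{as:supply}, there is no outcome in which all buyers pay. The first round of the
algorithm then has no solution, and no feasible solution has positive prices.

In~\cite{DFO} the algorithm is run after an absorbing set of oversupplied pairs has been
deleted. We represent such an instance by giving the deleted pairs zero supply and demand.
The construction below then prices them at zero and sends them nothing.
\end{remark}

\section{Harmonic Demands}\label{sec:harmonic}

In this section the payments are fixed. A \emph{budget vector} is a vector $B\succeq0$ that
vanishes outside $A$. The outcomes with payments $B$ are exactly the feasible solutions for
the harmonic demands $B_v/p$. We first construct one, and then compare it with
arbitrary outcomes.

\begin{lemma}\label{lem:exist}
For every budget vector $B$ there is an outcome with payments $B$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
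 \item $a\succeq0$, and no conversion exceeds $s(V)$;
 \item prices do not increase along any arc of the product graph;
 \item every positive price $p_i^r$ equals $p_i^w$ for some $w$ with $r\reach w$ and $\beta_i^w>0$.
\end{enumerate}
\end{lemma}

We call such an outcome \emph{canonical}.

\begin{proof}
Put $\beta_i^r=\sum_{j\in\subTree(i)}B_j^r$, and read any fraction with numerator $0$ as $0$.
We define $f,h,c,p$ from the root down, so that $p_vh_v=\beta_v$. Fix an agent and drop its
subscript. By induction, $q$ does not increase along $\convGraph$, and $q^r>0$ whenever
$\beta^r>0$. Set $f^r=\beta^r/q^r$.

Split each supply $s^k$ into parts $z^{kr}\ge0$, one for each $r$ with $k\reach r$. Put
$a^r=\sum_kz^{kr}$ and $h^r=f^r+a^r$. By compactness, we can choose the split to maximize
\[
 \prod_{r:\,\beta^r>0}(h^r)^{\beta^r}.
\]
The maximum is positive. Away from the root this holds because $f^r>0$ whenever $\beta^r>0$. At
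the root, an even split has positive value by Assumption~\ref{as:supply}. Define
\[
 g^r=\frac{\beta^r}{h^r},\qquad p^r=\max_{w:\,r\reach w}g^w .
\]
Clearly $p$ does not increase along $\convGraph$, and a maximizing $w$ gives (iii). Since
$h\succeq f$, we have $g^w\le q^w\le q^r$ whenever $r\reach w$. So $p\preceq q$, which gives (ii).

The number $g^r$ is the derivative in $h^r$ of the logarithm of the objective. If $z^{kr}>0$,
then moving a little of it to any $w$ with $k\reach w$ cannot help, so $g^r\ge g^w$. Thus
$g^r=p^k\ge p^r\ge g^r$, that is,
\begin{equation}\label{eq:opt}
 z^{kr}>0\quad\Longrightarrow\quad p^k=p^r=g^r .
\end{equation}
Define $c$ by sending each $z^{kr}$ along a simple path from $k$ to $r$. This gives \eqref{F}
and (i). By \eqref{eq:opt} the price is constant on each path used, which gives \eqref{C}.

Next we check that $p^rh^r=\beta^r$. As $g^rh^r=\beta^r$, it suffices to show that $p^r=g^r$
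when $h^r>0$. If $a^r>0$, this is \eqref{eq:opt}. Otherwise $h^r=f^r>0$, and then
$g^r=q^r\ge p^r\ge g^r$. Since $q^rf^r=\beta^r$ away from the root, \eqref{M} follows.

Once all agents are processed, set $x_i^r=h_i^r-\sum_{j\in\ch(i)}f_j^r$. Then
$p_i^rx_i^r=\beta_i^r-\sum_{j\in\ch(i)}\beta_j^r=B_i^r$. So $x_i^r\ge0$ if $p_i^r>0$. If
$p_i^r=0$, then $\beta_i^r=0$, so the children import none of $r$ and $x_i^r=h_i^r\ge0$.
\end{proof}

The next lemma is the main step. The first outcome in it is arbitrary and may have zero
prices.

\begin{lemma}\label{lem:compare}
Let $(x,f,p,c)$ be an outcome with payments $B$, and let $(\hat x,\hat f,\hat p,\hat c)$ be a
canonical outcome with payments $\hat B\succeq B$. Then $p_v\le\hat p_v$ whenever $\beta_v>0$.
If both outcomes are canonical, then $p\preceq\hat p$.
\end{lemma}

\begin{proof}
We use induction from the root. Fix an agent, drop its subscript, and let
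$S=\{r:p^r>\hat p^r\}$. Along an arc used by $c$, the price $p$ is constant and $\hat p$ does
not increase, so the arc cannot leave $S$. Symmetrically, an arc used by $\hat c$ cannot
enter $S$. Therefore
\begin{equation}\label{eq:cut}
 a(S)\ \ge\ s(S)\ \ge\ \hat a(S).
\end{equation}
Let $r\in S$, so that $p^r>0$. If $\beta^r=0$, then $h^r=0$ and $a^r=-f^r\le0\le\hat a^r$.
If $\beta^r>0$, then $q^r\le\hat q^r$. This is trivial at the root, and elsewhere it is the
induction hypothesis, as the parent's subtree pays at least $\beta^r$. Now \eqref{eq:local},
$\beta^r\le\hat\beta^r$ and $\hat a^r\ge0$ give
\[
 a^r=\beta^r\Bigl(\frac1{p^r}-\frac1{q^r}\Bigr)
 \ <\ \beta^r\Bigl(\frac1{\hat p^r}-\frac1{\hat q^r}\Bigr)
 =\frac{\beta^r}{\hat\beta^r}\,\hat a^r\ \le\ \hat a^r .
\]
So \eqref{eq:cut} shows that $S$ contains no $r$ with $\beta^r>0$. If the first outcome is
canonical and $p^r>0$, then (iii) gives $p^r=p^w\le\hat p^w\le\hat p^r$.
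\end{proof}

In particular, all canonical outcomes with payments $B$ have the same price vector. We
denote it by $p(B)$. It is non-decreasing in $B$. Finally, supply that has a positive price
is sold out.

\begin{lemma}\label{lem:sold}
Let $(\hat x,\hat f,\hat p,\hat c)$ be an outcome satisfying \textup{(ii)}, and let
$P=\{v:\hat p_v>0\}$. Then every outcome $(x,f,p,c)$ has $x(P)\le s(P)=\hat x(P)$.
\end{lemma}

\begin{proof}
By (ii), no arc enters $P$. By \eqref{M} and \eqref{C}, the flow $(\hat f,\hat c)$ vanishes on
every arc from a positive price to a zero price. Apply \eqref{eq:goods} to both outcomes.
\end{proof}

\section{General Demands}\label{sec:general}

We now return to the demands $D$. The Budget Descent Algorithm of~\cite{DFO} is the recursion
\[
 B_v[0]=\overline E_v,\qquad p[t]=p(B[t]),\qquad B_v[t+1]=E_v(p_v[t]).
\]
Deng et al.\ reduce to the case where the harmonic prices are unique, and in that case they
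must be our $p(B)$. Otherwise $p(B)$ is a rule for breaking ties.\footnote{The rule does not
affect the budgets. By Theorem~\ref{thm:unique}, applied to the demands $B_v[t]/p$, all
harmonic solutions of round $t$ have the same prices at the buyers.}

\begin{theorem}\label{thm:main}
The prices $p[t]$ are non-increasing in $t$, and their limit $p^*$ is the price vector of a
feasible solution $(x^*,f^*,p^*,c^*)$ satisfying \textup{(ii)}.
\end{theorem}

\begin{proof}
We have $B[1]\preceq B[0]$, and the maps $p(\cdot)$ and $E_v$ are non-decreasing. By induction
$B[t]$ and $p[t]$ are non-increasing, so both converge. Each $B[t]$ is positive exactly on $A$,
because a positive payment forces a positive price, at which a buyer again pays.

Let $(x[t],f[t],p[t],c[t])$ be a canonical outcome with payments $B[t]$. For every $v$,
\begin{equation}\label{eq:gap}
 x_v[t]\ge D_v(p_v[t])
 \qquad\text{and}\qquad
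 p_v[t]\,\bigl(x_v[t]-D_v(p_v[t])\bigr)=B_v[t]-B_v[t+1]\longrightarrow0 .
\end{equation}
The identity is the update rule. The inequality follows from it for buyers, and is trivial
for other pairs.

All of $x[t]$, $f[t]$ and $c[t]$ are bounded by $s(V)$. For $x$ use \eqref{eq:goods} with
$U=V$, and for $c$ use (i). For $f$, (i) gives $f\preceq h$, so
$f_i^r\le\sum_{j\in\subTree(i)}x_j^r$ by induction from the leaves. Hence a subsequence of
these outcomes converges. The limit satisfies the closed conditions \eqref{F}, \eqref{M},
\eqref{C} and (ii). Since each $D_v$ is continuous, \eqref{eq:gap} becomes \eqref{D} in the limit.
\end{proof}

\subsection{Rate of Convergence}

The allocation error in round $t$ is
\[
 \err(t)=\sum_{v\in A}\bigl(D_v(p_v^*)-D_v(p_v[t])\bigr).
\]
Each term is nonnegative and non-increasing in $t$, so this is the total absolute deviation
used in~\cite{DFO}. Call the instance \emph{non-degenerate} if $\sum_{v\in U}D_v(0)>s(U)$ for
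every absorbing set $U$ that contains a buyer. The standing assumption
of~\cite[Remark~2.6]{DFO} implies this.

\begin{theorem}\label{thm:rate}
In a non-degenerate instance, $p_v^*>0$ for all buyers $v$. Whenever these prices are
positive, every $T\ge0$ satisfies
\[
 \err(T)\le\frac{K}{T+1},\qquad\text{where }\ K=\sum_{v\in A}\frac{\overline E_v}{p_v^*}.
\]
\end{theorem}

\begin{proof}
The set $Z=\{v:p_v^*=0\}$ is absorbing by (ii). By \eqref{D}, Lemma~\ref{lem:sold} and
$x^*(V)=s(V)$, we have $\sum_{v\in Z}D_v(0)\le x^*(Z)=s(Z)$. So in a non-degenerate instance
$Z$ contains no buyer.

Let $B$ be any budget vector that is positive on $A$. Lemma~\ref{lem:sold}, applied to a
canonical outcome with payments $B$ and to $x^*$, gives
\begin{equation}\label{eq:total}
 \sum_{v\in A}D_v(p_v^*)\le\sum_{v\in A}\frac{B_v}{p_v(B)} .
\end{equation}
Take $B=B[t]$ and subtract $D_v(p_v[t])=B_v[t+1]/p_v[t]$ for each buyer. We get
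\[
 \err(t)\le\sum_{v\in A}\frac{B_v[t]-B_v[t+1]}{p_v[t]}
 \le\sum_{v\in A}\frac{B_v[t]-B_v[t+1]}{p_v^*}.
\]
The right side telescopes, so $(T+1)\,\err(T)\le\sum_{t=0}^T\err(t)\le K$.
\end{proof}

\begin{remark}[Tightness]
Fix $T$ and let $\eta=1/(2T+2)$. Take a single pair with $s=1$ and
$D(p)=\max\{1/p,\min\{1-\eta,2/p\}\}$. Then $p^*=1$, $K=2$ and
$p[t]=B[t]=\max\{1,2(1-\eta)^t\}$. Since $(1-\eta)^{T+1}\ge1/2$, we have $D(p[T])=1-\eta$.
Hence $\err(T)=K/(4(T+1))$.
\end{remark}

Theorem~\ref{thm:rate} makes perturbation unnecessary, but its proof also covers the
perturbed run of~\cite{DFO}. Fix $\e\in(0,1)$ and run the algorithm on the demands
$D_v(p)+\e\overline E_v/p$. These satisfy both assumptions and have the same buyers. Let
$B^\e[t]$ and $p^\e[t]$ be the iterates, let $B^\e$ and $p^\e$ be their limits, and let
$\mu=\max_{v\in A}B_v^\e[0]/B_v^\e$. Define $\err^\e(t)$ as $\err(t)$ with $p^\e[t]$ in place
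of $p[t]$.

\begin{corollary}\label{cor:perturbed}
If $p^*$ is positive on $A$ and $T\ge1/\e-1$, then
$\err^\e(T)\le\e\bigl((\mu-1)\,s(V)+K\bigr)$.
\end{corollary}

This contains~\cite[Theorem~4.10]{DFO}, because $\frac{1+\e}{\e}\log\frac1\e\ge\frac1\e-1$.

\begin{proof}
By induction $B^\e[t]\succeq B[t]$, so $p^\e[t]\succeq p^\e\succeq p^*$. The terms of
$\err^\e(t)$ are therefore nonnegative and non-increasing in $t$. By \eqref{eq:total},
\[
 \err^\e(t)\le\sum_{v\in A}\frac{B_v^\e[t]-B_v^\e[t+1]+\e\overline E_v}{p_v^\e[t]}
 \le\sum_{v\in A}\frac{B_v^\e[t]-B_v^\e[t+1]}{p_v^\e}+\e K .
\]
Over all $t$, the last sum telescopes to at most $(\mu-1)\sum_{v\in A}B_v^\e/p_v^\e$. This is at
most $(\mu-1)s(V)$, since $B_v^\e/p_v^\e$ is the consumption of $v$ in the limit outcome. Now
average over $t=0,\dots,T$.
\end{proof}

\subsection{Uniqueness of the Allocation}

\begin{theorem}\label{thm:unique}
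Every feasible solution $(x,f,p,c)$ has $D_v(p_v)=D_v(p_v^*)$ for all $v$.
\end{theorem}

\begin{proof}
Its payments $B_v=E_v(p_v)$ satisfy $B\preceq B[0]$. Suppose that $B\preceq B[t]$. A buyer $v$
has either $p_v=0$ or $\beta_v\ge B_v>0$, so $p_v\le p_v[t]$ by Lemma~\ref{lem:compare}.
Hence $B\preceq B[t+1]$. By induction, $p_v\le p_v^*$ for all buyers. So
$D_v(p_v)\ge D_v(p_v^*)$ for all $v$, with equality outside $P=\{v:p_v^*>0\}$. By \eqref{D} and
Lemma~\ref{lem:sold},
\[
 \sum_{v\in P}D_v(p_v)\le x(P)\le x^*(P)=\sum_{v\in P}D_v(p_v^*),
\]
which forces equality on $P$ as well.
\end{proof}

\appendix
\section{Instances on Which the Algorithm Is Undefined}

Nothing above depends on this appendix. When Assumption~\ref{as:supply} fails, a feasible
solution with some zero prices may still exist. We determine when, and we extend uniqueness to
all instances. The argument follows the deletion of degenerate subgraphs
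in~\cite[Theorem~2.4]{DFO}.

Call an absorbing set \emph{self-sufficient} if its supply can be routed along its own arcs so
that each of its pairs $v$ ends with at least $D_v(0)$. The empty set qualifies. If $G_1$ and
$G_2$ are self-sufficient, then so is $G_1\cup G_2$. Indeed, no arc leaves $G_1$, so the routing
for $G_2$ serves $G_2\setminus G_1$ from the supply of $G_2\setminus G_1$. Let $G$ be the
largest self-sufficient set. The \emph{reduced instance} has zero supply and demand on $G$, and
is otherwise unchanged.

\begin{proposition}
An instance satisfying Assumption~\ref{as:demand} has a feasible solution if and only if its
reduced instance satisfies Assumption~\ref{as:supply}. All its feasible solutions have the
same allocation.
\end{proposition}

\begin{proof}
Suppose that the reduced instance satisfies Assumption~\ref{as:supply}. Theorem~\ref{thm:main}
gives it a feasible solution, whose prices vanish on $G$ by (iii). Adding the routing of $G$ to
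$(x,f,c)$ gives a feasible solution of the original instance.

Conversely, take a feasible solution of the original instance. Let $Z$ be the set of pairs
reachable from a pair of price zero. If $(j,r)\in Z$, then \eqref{C} gives an $i$ with
$j\in\subTree(i)$ and $p_i^r=0$, so $\beta_j^r\le\beta_i^r=0$. Thus $h$ vanishes on the set $Z_+$
of positively priced pairs of $Z$. In particular, $Z_+$ contains no buyer. By \eqref{C} no
conversion leaves $Z_+$, so by \eqref{eq:goods} no flow enters it. It follows that no flow enters
$Z$: a tree arc into $Z$ carries nothing by \eqref{M}, and a conversion into $Z$ would end in
$Z_+$. Since $x_v\ge D_v(p_v)=D_v(0)$ on $Z$, the set $Z$ is self-sufficient. So $Z\subseteq G$.

Let $H=G\setminus Z$. No arc goes from $Z$ to $H$, so the routing of $G$ shows that
$\sum_{v\in H}D_v(0)\le s(H)$. In our solution, prices on $H$ are positive and no flow leaves
$H$. Therefore
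\[
 s(H)+(\text{flow entering }H)=\sum_{v\in H}D_v(p_v)\le\sum_{v\in H}D_v(0)\le s(H).
\]
So no flow enters $G$, and $D_v(p_v)=D_v(0)$ throughout $G$. Setting all variables on $G$ to zero
now gives a feasible solution of the reduced instance in which every buyer pays. By
Remark~\ref{rem:scope}, the reduced instance satisfies Assumption~\ref{as:supply}.
Theorem~\ref{thm:unique} then determines the allocation outside $G$.
\end{proof}

\end{document}
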